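\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\begin{center}
{\Large\bf Toeplitz determinants on circular arcs:\\[3pt]
general Fisher-Hartwig singularities\\[3pt] and minimal smoothness}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\section{Introduction}
We obtain the asymptotics of a Toeplitz determinant whose symbol lives on one or
several arcs of the unit circle and has there finitely many Fisher-Hartwig
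singularities with complex parameters. No symmetry is assumed. The logarithm of the
regular part of the symbol is only required to lie in $H^{1/2}$, and we show that this
requirement cannot be dropped.

For an integrable function $f$ on the unit circle put
\[
D_n(f)=\det\left(\frac1{2\pi}\int_0^{2\pi}e^{-i(j-k)\vp}f(e^{i\vp})d\vp\right)_{j,k=0}^{n-1}.
\]
Szeg\H o's formula \cite{gs}
\[
D_n(e^V)\sim\exp\Big(nV_0+\sum_{k\ge1}kV_kV_{-k}\Big),\qquad n\to\infty,
\]
where $V_k$ are the Fourier coefficients of $V$, holds for all $V\in H^{1/2}$
\cite{ib,jo}. For real $V$ this condition is also necessary \cite{gi}. For symbols
with zeros, root singularities and jumps, the conjecture of Fisher and Hartwig
\cite{fh} was settled in \cite{Wsing,b,bs,e}. When several ways of writing the jumps
compete, the answer is a sum, as predicted by Basor and Tracy \cite{bt} and proved by
Deift, Its and Krasovsky \cite{dik}. These results ask considerably more of $V$: in
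\cite{dik2} one needs $\sum|k|^s|V_k|<\infty$ with some $s>1$ depending on the
singularities.

For a smooth positive symbol supported on the arc $\vp_0\le\vp\le2\pi-\vp_0$ and
symmetric about its midpoint, Widom \cite{Warc} found that
\begin{equation}\label{widom}
D_n(f)\sim 2^{1/12}e^{3\zeta'(-1)}\ga^{n^2}\Big(n\sin\frac{\vp_0}2\Big)^{-1/4}
\exp\Big(nV_0+\sum_{k\ge1}kV_k^2\Big),\qquad \ga=\cos\frac{\vp_0}2 .
\end{equation}
Here $V_k$ are the Fourier coefficients of $\ln f$ in the variable $\vartheta$ given by
$\cos(\vp/2)=\ga\cos(\vartheta/2)$. Krasovsky \cite{k} added root singularities with
real exponents, keeping positivity, smoothness and symmetry.

Symmetry was removed later. Duits and Kozhan \cite{dk} studied the ratios
$D_n(e^Vf)/D_n(f)$ with $\sum|k|^{1/2}|V_k|<\infty$, and Courteaut, Johansson and
Viklund \cite{cjv} treated symbols of class $C^{4+\ep}$ on smooth Jordan arcs. After a
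Cayley transform, a theorem of Charlier and Gharakhloo \cite{cg} on Hankel determinants
covers one arc with an analytic regular part, complex root exponents, and jump
parameters in the strip $|\Re\beta|<1/4$. For several arcs, Marchal \cite{m} considered
indicators of rotationally symmetric sets, and Fahs and Krasovsky \cite{fk} a double
scaling limit with two arcs. On the real line, theta-function asymptotics in the
multi-cut case are due to Borot and Guionnet \cite{bg}, among others. Charlier, Fahs,
Webb and Wong \cite{cfww} obtained them with an explicit constant for soft edges and
nonnegative weights which are analytic apart from interior singularities.

To state our result, let $E=E_0\cup\dots\cup E_g$, $g\ge0$, be a union of disjoint
closed arcs, $E_k$ running counterclockwise from $a_k$ to $b_k\ne a_k$. Let $\ga$ be
the capacity of $E$, $\mu$ its equilibrium measure, and $\mu'=d\mu/|dz|$. Write
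$\mu_k=\mu(E_k)$, $\av U=\int U d\mu$, and $1_k$ for the indicator of $E_k$. A function
on $E$ is identified with its harmonic extension to $\overline{\mathbb C}\setminus E$,
and we use the complex bilinear form
\[
Q(U,U')=\frac1{4\pi}\int_{\mathbb C\setminus E}\nabla U\cdot\nabla U'\,dx\,dy,
\qquad Q(U)=Q(U,U).
\]
The space $H^{1/2}(E)$ consists of the restrictions to $E$ of $H^{1/2}$ functions on
the circle or, equivalently, of the functions with $Q(U,\overline U)<\infty$. For
$\om=(\om_0,\dots,\om_g)$ set
\[
\theta(\om)=\sum_{m\in\mathbb Z^g}
\exp\Big\{2\pi i\sum_{k=1}^g m_k\om_k-2\pi^2Q\Big(\sum_{k=1}^g m_k1_k\Big)\Big\}.
\]
This is a Riemann theta function, and $\theta=1$ if $g=0$. By Poisson summation it is
positive for real $\om$.

Let $\{z_r\}$ be a finite set of distinct points of $E$ which includes all the
endpoints. Put $\eta_r=1$ if $z_r$ is one of the $a_k$, $\eta_r=-1$ if it is one of the
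$b_k$, and $\eta_r=0$ otherwise. Our symbol vanishes outside $E$, and on $E$
\begin{equation}\label{f}
f(z)=e^{Y(z)}\prod_r|z-z_r|^{2\al_r},\qquad Y=V+B,\qquad
\Re\al_r>-\tfrac12,\qquad V\in H^{1/2}(E).
\end{equation}
Here $V$ is complex-valued and $B$ is a step function whose only jumps occur at the
interior points $z_r$. The jumps, taken counterclockwise, are denoted by
$-2\pi i\beta_r$. At the endpoints we put $\beta_r=0$.

The symbol does not change if $2\pi i$ times an integer-valued step function is added
to $B$. We can therefore always arrange that
\[
|\Re\beta_r|\le\tfrac12\quad\text{for all }r,
\]
and we call such a choice of $Y$ {\it admissible}. Thus all jumps are allowed.

Since $V$ need not have values at the points $z_r$, we use averages. Let $I_{r,n}$
consist of the points on the arc of $z_r$ whose $\mu$-distance from $z_r$ is at most
$e^{3/2}/(4\pi n)$. (The numerical factor only serves to normalize $c_r$ below.) Let
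$\av Y_{r,n}$ be the $\mu$-average of $Y$ over $I_{r,n}$. Let $B_n$ be obtained from
$B$ by replacing each jump by the interpolation across $I_{r,n}$ which is linear with
respect to $\mu$. With $G$ denoting Barnes' function, define
\begin{align*}
n_r&=2\pi n\mu'(z_r),&
c_r&=\frac{G(1+\al_r+\beta_r)G(1+\al_r-\beta_r)}{G(1+2\al_r)}&&\text{if }\eta_r=0,\\
n_r&=\pi^2n^2\lim_{z\to z_r}|z-z_r|\mu'(z)^2,&
c_r&=2^{1/24}e^{3\zeta'(-1)/2}\frac{(2\pi)^{\al_r}}{G(1+2\al_r)}&&\text{if }\eta_r\ne0 .
\end{align*}
Finally, let $A=\sum_r\al_r$ and
\begin{multline}\label{T}
T_n(Y)=\frac{\ga^{(n+A)^2}}{\theta(0)}
\exp\Big\{(n+A)\av Y+\tfrac12Q(V+B_n)-\sum_r\al_r\av Y_{r,n}\Big\}\\
\times\prod_r c_r\,n_r^{\al_r^2-\eta_r^2/16}
\prod_{r<r'}|z_r-z_{r'}|^{\eta_r\eta_{r'}/8-2\al_r\al_{r'}} .
\end{multline}
This quantity is nonzero and is not affected by the change $Y\mapsto Y+2\pi i$.

\begin{theorem}\label{main}
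Let $f$ be given by {\rm(\ref{f})}. Then, as $n\to\infty$,
\begin{equation}\label{as}
D_n(f)=\sum_YT_n(Y)+o\Big(\sum_Y|T_n(Y)|\Big),
\end{equation}
where the sums run over all admissible $Y$ modulo constants in $2\pi i\mathbb Z$. The
estimate is uniform for $V$ in compact subsets of $H^{1/2}(E)$.
\end{theorem}

If all $|\Re\beta_r|<1/2$, admissible functions differ only by $2\pi i\sum m_k1_k$, and
(\ref{as}) reads
\begin{equation}\label{as1}
D_n(f)=T_n(Y)\big(\theta(\om)+o(1)\big),\qquad
\om_k=(n+A)\mu_k-\sum_{z_r\in E_k}\al_r+Q(V+B_n,1_k).
\end{equation}
If $|\Re\beta_r|=1/2$ at $p$ points, there are $2^p$ such terms. This is the
counterpart of the Basor-Tracy formula.

For H\"older continuous $V$ the averages $\av Y_{r,n}$ converge, and so does
$\frac12Q(V+B_n)+\sum\beta_r^2\ln n$. The familiar pure powers of $n$ then appear. For
one arc, $B=0$, and smooth real symmetric data, (\ref{as1}) becomes the formula of
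\cite{k} after an application of the duplication formula for $G$. If in addition all
$\al_r=0$, it becomes (\ref{widom}).

Our second result shows that the condition on $V$ is sharp already for nonnegative
symbols without singularities. For such symbols the two theorems together give the
analogue on arcs of the Golinskii-Ibragimov theorem.

\begin{theorem}\label{conv}
Let $f\ge0$ be integrable and supported on $E$, and let $V=\ln f\in L^1(\mu)$. If
$V\notin H^{1/2}(E)$, then
\[
\ga^{-n^2}n^{(g+1)/4}e^{-n\av V}D_n(f)\to\infty .
\]
\end{theorem}

As in \cite{k}, we compare $D_n(f)$ with a determinant that can be evaluated, but we
do not use a Riemann-Hilbert analysis. The comparison symbol $w_n$ is a
Bernstein-Szeg\H o weight of degree proportional to $n$, which imitates $f$ down to the
scale $1/n$. Its determinant and its Christoffel-Darboux kernel are computed exactly in
Section 2. In Section 3 we show that the ratio $D_n(f)/D_n(w_n)$ reduces to local
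Fredholm determinants which do not depend on $E$. These are identified in Section 4 from
two known cases on $[-1,1]$. Section 5 contains the proof of Theorem \ref{conv}.

The use of exactly solvable approximating weights goes back to Szeg\H o. Lemma
\ref{exact} is a relative of Fay's identity \cite{fay}, and its case $W=0$ on the line
is due to Chen and Its \cite{ci}. The idea of separating the microscopic part of a
singularity and calibrating it on a known example occurs in the work of Bourgade and
Falconet \cite{bf}. The change of variables in Section 5 is in the spirit of Johansson
\cite{jo}.

\section{The determinant $D_n(w)$ for Bernstein-Szeg\H o weights}
By Heine's formula,
\begin{equation}\label{heine}
D_n(f)=\frac1{(2\pi)^nn!}\int_{E^n}\prod_{j<k}|x_j-x_k|^2\prod_jf(x_j)|dx_j| .
\end{equation}
From now on we also allow $E$ to be a union of disjoint real intervals $[a_k,b_k]$,
numbered from left to right. In that case $D_n$ is defined by (\ref{heine}) and is
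$(2\pi)^{-n}$ times a Hankel determinant. We prove Theorem \ref{main} in both settings.
Let $\cP_n$ denote the trigonometric polynomials of degree at most $n$ in the case of
the circle, and the polynomials of degree at most $2n$ in the case of the line.

On $E_k$ we use the coordinate $s=\pi\mu([a_k,z])\in[0,\pi\mu_k]$, and we write $s_r$
for the coordinate of $z_r$. The density $\mu'$ is a positive analytic function times
$\prod_k|(z-a_k)(z-b_k)|^{-1/2}$. Hence $z(s)$ extends to an even analytic function on
the circle $\mathbb R/2\pi\mu_k\mathbb Z$. We regard functions on $E$ as even functions
on these $g+1$ circles. Smoothness and the norms $\|\cdot\|_p$ refer to the variable
$s$. By the conformal invariance of $Q$, the space $H^{1/2}(E)$ corresponds to the even
$H^{1/2}$ functions on the circles.

For Lipschitz $U$ write the distribution $-\Delta U/4\pi$, which lives on $E$, as
$\sigma_Uds$. Then
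\begin{equation}\label{green}
Q(U,h)=\int h\,\sigma_Uds,\qquad U(y)=\av U-2Q\big(U,\ln|\cdot-y|\big),\quad y\in\mathbb C,
\end{equation}
and the first formula defines $Q(U,h)$ for rough $h$. Put
$\widetilde U(s)=\pi\int_0^s\sigma_U\,ds$ on each $E_k$. We use the standard
description of the Dirichlet-to-Neumann map:
\begin{equation}\label{DN}
\widetilde U=\tfrac12\cH U+(\text{an operator with smooth kernel})\,U,
\end{equation}
where $\cH$ is the Hilbert transform on each circle, so that $(\cH U)'=|d/ds|U$. For a
single interval (\ref{DN}) holds without remainder. In general, the harmonic extensions
from $E$ and from $E_k$ differ by a function which vanishes on $E_k$ and continues
across it by reflection, and a smooth change of variable alters $\cH$ only by a
smoothing operator.

For smooth $U$ and any integer $n$ define
\begin{gather}
w_0(z)=\prod_{k}\Big|\frac{z-b_k}{z-a_k}\Big|^{1/2},\qquad
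L(U)=\frac14\sum_k\big(U(a_k)-U(b_k)\big),\nonumber\\
Z_n(U)=\ga^{n^2}e^{n\av U+Q(U)/2+L(U)}\,\frac{\theta(\om)}{\theta(0)},\qquad
\om_k=n\mu_k+Q(U,1_k).\label{Z}
\end{gather}
Expanding $\theta(\om)$ exhibits $Z_n(U)$ as a sum over the functions
$U+2\pi i\sum m_k1_k$. Therefore $Z_n(U)$ depends only on $e^U$.

\begin{lemma}\label{exact}
If $W$ is smooth and $e^{-W}\in\cP_n$, then $D_n(w_0e^W)=Z_n(W)$.
\end{lemma}

\begin{proof}
Let first $E\subset\mathbb R$. For nonreal $y$ put $\ell_y(x)=-\ln(y-x)$, with the
principal branch, and
\begin{gather*}
\Phi(y)=-\av{\ell_y}-\ln\ga,\qquad \Lambda_U(y)=Q(U,\ell_y)+\tfrac12\av U,\qquad
P(y,y')=\Lambda_{\ell_{y'}}(y)-\tfrac12\Phi(y),\\
\nu(y)=e^{L(\ell_y)}=\prod_k\Big(\frac{y-b_k}{y-a_k}\Big)^{1/4},\qquad
N(y)=\nu(y)e^{P(y,y)/2}.
\end{gather*}
The function $P$ is symmetric. Let $x_\pm=x\pm i0$ for $x$ inside $E$. By
(\ref{green}),
\begin{equation}\label{bd}
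\Phi_++\Phi_-=0,\qquad \Lambda_{U,+}+\Lambda_{U,-}=U,\qquad
P(x_+,y')+P(x_-,y')=-\ln(y'-x).
\end{equation}

Near $E_k$ write $y=\frac12(a_k+b_k)+\frac14(b_k-a_k)(v+v^{-1})$, $|v|<1$. At the point
of $E_k$ corresponding to $v=e^{i\vp}$, the function $\ell_y$ equals
$-\ln(1-ve^{i\vp})-\ln(1-ve^{-i\vp})$ plus a function of $v$. As a distribution in
$\vp$ it depends smoothly on $v$ up to $|v|=1$. So (\ref{DN}) gives, for locally
continuous branches of the logarithms,
\begin{equation}\label{loc}
P(y,y')=-\ln(1-vv')+(\text{a function smooth up to }|v|=|v'|=1)
\end{equation}
when $y,y'$ are near the same interval. When they are near different intervals, $P$ is
smooth. Applying the last relation in (\ref{bd}) in each variable we get
$P(x_+,x_+)-P(x_-,x_-)=-i\pi$. Since $\nu_\pm=e^{\pm i\pi/4}\sqrt{w_0}$, it follows
that
\begin{equation}\label{res}
N_+=N_-,\qquad (y-y')N(y)N(y')e^{P(y,y')}\to i\,w_0(x)
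\quad\text{as } y\to x_+,\ y'\to x_- .
\end{equation}

Let $U$ be real and let $t=e^{-U}$ be a polynomial of degree at most $2n-1$. Put
$w=w_0e^U$, $\bar\Lambda=(\Lambda_{1_k})_k$, $\bar\mu=(\mu_k)_k$, and
\[
R=Ne^{-(n-\frac12)\Phi+\Lambda_U}\theta(\om-\tfrac12\bar\mu+\bar\Lambda),\qquad
R^*=Ne^{(n-\frac12)\Phi-\Lambda_U}\theta(\om-\tfrac12\bar\mu-\bar\Lambda).
\]
Substitution in (\ref{Z}) shows that $R(y)$ and $R^*(y)$ are nonzero constant multiples
of $Z_n(\ell_y+U)$ and $Z_{1-n}(\ell_y-U)$. Hence they are single-valued and analytic
in $\mathbb C\setminus E$, and they are $O(y^{-n})$ and $O(y^{n-1})$ at infinity. By
(\ref{loc}) they are bounded at $b_k$ and are $O(|y-a_k|^{-1/2})$ at $a_k$. By
(\ref{bd}), (\ref{res}) and the periodicity of $\theta$, we have $tR_\pm=R^*_\mp$ on
$E$.

Thus $p=(tR-R^*)/\nu^2$ has no jump and has removable singularities at the endpoints,
so it is a polynomial of degree at most $n-1$. Moreover $R_+-R_-=ipw$. Therefore $R$ is
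a multiple of the Cauchy transform of $pw$, and its decay forces $p$ to be a multiple of
the orthogonal polynomial of degree $n-1$ for $w$. It is classical that
$D_n(we^{\ell_y})$ is a multiple of the same Cauchy transform. Comparing the two at
$y=\infty$, we find
\[
D_n(we^{\ell_y})/D_n(w)=Z_n(U+\ell_y)/Z_n(U).
\]
Adding one by one zeros to the right of $E$, and then continuing analytically in these
zeros, we obtain $D_n(w_0e^U)=C_nZ_n(U)$ whenever $e^{-U}\in\cP_n$. The constant $C_n$
does not depend on $U$, and $C_0=1$.

Now let $e^{-U}\in\cP_n$, $w=w_0e^U$, and $D_n(w)\ne0$. Let $k_n$ be the reproducing
kernel of the polynomials of degree less than $n$ for the bilinear form $\int pqw\,dx$.
Consider
\[
\mathcal R(y,y')=D_{n+1}(we^{\ell_y+\ell_{y'}})/D_n(w).
\]
Use the basis $1,(y-x)x^j$, $0\le j<n$, for the rows of the numerator, and the same
basis with $y'$ for its columns. The Schur complement formula gives
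\begin{equation}\label{schur}
2\pi\mathcal R(y,y')=\int\frac{w(x)dx}{(y-x)(y'-x)}
-\iint\frac{w(x)k_n(x,x')w(x')}{(y-x)(y'-x')}\,dx\,dx' .
\end{equation}
On the other hand, by (\ref{Z}),
\begin{equation}\label{R}
\mathcal R(y,y')=\frac{C_{n+1}}{C_n}N(y)N(y')
e^{P(y,y')-n\Phi(y)-n\Phi(y')+\Lambda_U(y)+\Lambda_U(y')}
\frac{\theta(\om+\bar\Lambda(y)+\bar\Lambda(y'))}{\theta(\om)} .
\end{equation}
Take $y=\overline{y'}=x+i\ep$ and let $\ep\to0$. Then $2\ep\mathcal R\to w(x)$ by
(\ref{schur}), while $2\ep\mathcal R\to w(x)C_{n+1}/C_n$ by (\ref{R}) and (\ref{res}).
Hence $C_n=1$ for all $n$.

For the circle, rotate so that $1\notin E$ and put $z=(x-i)/(x+i)$, $\varpi=1+x^2$.
Marking by a prime the objects on the line, we have
\[
D_n(f)=2^{n^2}D'_n(f\varpi^{-n}),\qquad \cP_n=\varpi^{-n}\cP'_n,\qquad
w_0=e^{L(\ln\varpi)}w_0' .
\]
The form $Q$ is unchanged, and $Q(W,\ln\varpi)=\av W'-\av W$ by (\ref{green}). The
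result for the line, applied to $U=W-n\ln\varpi$, therefore gives
$D_n(w_0e^W)=c^{n^2}Z_n(W)$ with $c>0$ independent of $n$ and $W$. Since
$D_n(w_0)^{1/n^2}\to\ga$, we have $c=1$.
\end{proof}

\begin{lemma}\label{kernel}
Let $w=w_0e^W$ be as in Lemma \ref{exact}, let $\om_k=n\mu_k+Q(W,1_k)$, and suppose
that $\theta(\om)\ne0$. Put $\chi(s)=ns+\widetilde W(s)$. There is a smooth kernel
$K(s,s')$ of rank $n$, vanishing when either argument is at one of the $b_k$, such that
\[
D_n(w(1+m))/D_n(w)=\det(I+Km)
\]
whenever $wm$ is integrable. In a fixed neighbourhood of any point $(p,p')\in E\times E$,
\begin{multline}\label{K}
K(s,s')=\delta_{pp'}\left[\frac{\sin(\chi(s)-\chi(s'))}{\pi(s-s')}
+\eta\,\frac{\sin(\chi(s)+\chi(s')-2\chi(s_p))}{\pi(s+s'-2s_p)}\right]\\
+\sum_{\ep,\ep'=\pm1}M_{\ep\ep'}(s,s')e^{i\ep\chi(s)+i\ep'\chi(s')}.
\end{multline}
Here $s_p$ is the coordinate of $p$, and $\eta=1,-1,0$ according as $p$ is an $a_k$, a
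$b_k$, or an interior point. The functions $M_{\ep\ep'}$ are smooth. They depend on $n$
and $W$ only through $\om$ modulo $2$, and this dependence is continuous in $C^\infty$.
\end{lemma}

\begin{proof}
We work on the line, with $U=W$ or $U=W-n\ln\varpi$. Set
\[
K(s,s')=\sqrt{w(x)\,dx/ds}\;k_n(x,x')\sqrt{w(x')\,dx'/ds'} .
\]
All assertions before (\ref{K}) are then standard. Taking the jumps of (\ref{schur}) in
both variables, we get for $x\ne x'$
\[
2\pi w(x)k_n(x,x')w(x')=\sum_{\ep,\ep'}\ep\ep'\mathcal R(x_\ep,x'_{\ep'}).
\]
We insert (\ref{R}). In both settings the definitions give, on $E_k$,
\[
-n\Phi_\pm+\Lambda_{U,\pm}=\tfrac12U\pm i\Big(\chi-\pi\sum_{j\ge k}\om_j\Big).
\]
The other factors in (\ref{R}) depend on $n$ and $W$ only through $\om$. At interior
points, (\ref{loc}) shows that the only singularities are simple poles on the diagonal
in the two terms with $\ep'=-\ep$. By (\ref{res}) their polar parts add up to the first
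term of (\ref{K}).

Near an endpoint, measure $s$ and $\chi$ from that endpoint, noting that $\chi=0$ at
$a_k$ and $\chi=\pi\om_k$ at $b_k$. Let the two signs of $s$ describe the two sides of
the slit, and extend $\chi$ as an odd function. At $b_k$ both $N$ and
$|w_0^{-1}dx/ds|^{1/2}$ are smooth in $s$. At $a_k$ they are smooth multiples of
$s^{-1}$ and $|s|$, respectively. Hence no singularity arises for $p\neq p'$, and for
$p=p'$ the sum takes the form
\[
2\pi K=F(s,s')+F(-s,-s')+\eta F(s,-s')+\eta F(-s,s'),\qquad
F=\frac{M(s,s')}{s+s'}e^{i\chi(s)+i\chi(s')},
\]
with smooth $M$. The residue on the diagonal, already found, gives $M(s,-s)=\eta/i$.
This proves (\ref{K}).
\end{proof}

\section{The ratio $D_n(f)/D_n(w_n)$}
Fix an admissible $Y=V+B$. In this section and the next, $V$ may depend on $n$,
provided that it converges in $H^{1/2}(E)$. This will give the uniformity in Theorem
\ref{main}. We write
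\[
f=w_0e^{S+V},\qquad S=B+2\sum_r\tilde\al_r\ln|z-z_r|,\qquad
\tilde\al_r=\al_r+\eta_r/4 .
\]
Near $z_r$ the function $S$ differs by a smooth function from $u_r(s-s_r)$, where
\[
u_r(\xi)=2(1+\eta_r^2)\tilde\al_r\ln|\xi|-i\pi\beta_r\sgn\xi .
\]
Fix a real even Schwartz function $\phi$ whose Fourier transform is supported in
$[-1,1]$ and equals $1$ near $0$. Put $\phi_a(\xi)=a\phi(a\xi)$, and let $\delta>0$ be
small.

We first smooth the singularities. Take a smooth function $u$ equal to $u_r$ outside
$[-1,1]$. All moments of $\phi$ of positive order vanish. By Taylor's formula,
$e^{u}(e^{-u}*\phi_a)-1$ and its derivatives are therefore
$O(a^{-j}(1+|\xi|)^{-j})$ for every $j$. Fix a large $a$, take the logarithm, and
rescale, using that $u_r(c\xi)-u_r(\xi)$ is constant for $c>0$. We obtain a smooth
function $\hat u_r$ such that
\begin{itemize}
\item the Fourier transform of $e^{-\hat u_r}$ is supported in $[-\delta,\delta]$;
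\item $h_r=u_r-\hat u_r$ decreases rapidly at infinity together with its derivatives.
\end{itemize}
We take $\hat u_r$ even or real when $u_r$ is so. Locally in the parameters, it can be
chosen to depend continuously on $\al_r,\beta_r$. With smooth cutoffs $\kappa_r$ equal
to $1$ near $z_r$, set
\[
h=\sum_r\kappa_r(s)h_r(n(s-s_r)),\qquad S_n=S-h .
\]
The function $S_n$ is smooth. We now do the same for $V$.

\begin{lemma}\label{approx}
If $\delta$ is small enough, then for large $n$ there are smooth functions $V_n$ such
that $e^{-S_n-V_n}\in\cP_n$, $V_n-V\to0$ in $H^{1/2}$, and
\begin{gather}
\sup_{p\ge2}\,p^{-1/2}n^{1/p}\|V-V_n\|_p\to0,\label{V1}\\
\|V_n^{(j)}\|_2+\|\widetilde V_n^{(j)}\|_2=o(n^{j-1/2}),\qquad
\|V_n^{(j)}\|_\infty+\|\widetilde V_n^{(j)}\|_\infty=o(n^{j}),\qquad j\ge1,\label{V2}\\
|\widetilde V_n(s)-\widetilde V_n(s')|\le C\ln^{1/2}(2+n|s-s'|)
\quad\text{on each }E_k.\label{V3}
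\end{gather}
If $S$ and $V$ are real, so is $V_n$. If $V$ is smooth and fixed, then
$V_n-V=O(n^{-\infty})$ in $C^\infty$.
\end{lemma}

\begin{proof}
Let $\Pi$ be convolution with $\phi_{\delta n}$ and put $v=\Pi V$. Then $v$ has all the
listed properties of $V_n$ except the first. Indeed, (\ref{V2}) follows from Parseval's
identity and interpolation. The bound (\ref{V3}), and the same bound for $v$ itself,
follow from (\ref{DN}) and the Cauchy-Schwarz inequality for the Fourier series. The
function $V-v$ tends to $0$ in $H^{1/2}$ and has only frequencies $|k|\ge cn$. So the
Hausdorff-Young and H\"older inequalities, with $1/q=1/2-1/p$, give
\[
\|V-v\|_p\le o(1)\Big(\sum_{|k|\ge cn}|k|^{-q/2}\Big)^{1/q}\le o(1)\sqrt p\,n^{-1/p}.
\]

Call a sequence $e_n$ negligible if $\|e_n^{(j)}\|_2=o(n^{j-1/2})$ for all $j\ge0$.
Such a sequence tends to $0$ uniformly, and adding it to $v$ preserves the properties
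above. The sequence
\[
e^{v}\Pi(e^{-v})-1=\int\phi_{\delta n}(t)\big(e^{v(s)-v(s-t)}-1\big)dt
\]
is negligible. To see this, note that $e^{|v(s)-v(s-t)|}\le C(1+n|t|)$, so its $L^2$
norm is at most $C\|v'\|_2/n$. Its derivatives are estimated by differentiating under
the integral and using (\ref{V2}). Thus $\Pi(e^{-v})=e^{-v-e_n}$ with $e_n$ negligible.

The function $e^{-S_n}\Pi(e^{-v})$, its reciprocal, and each of its derivatives are
bounded by powers of $n$. It therefore suffices to approximate this function by an
element of $\cP_n$ with an error $O(n^{-\infty})$ in $C^\infty$.

Let $q\in\cP_{g+1}$ be real and positive inside $E$, with simple zeros at the
endpoints. The map $s\mapsto(\Re z,\Im z,\pm\sqrt{q(z)})$ embeds our circles smoothly
in $\mathbb R^3$, and $s\mapsto-s$ becomes the reflection of the last coordinate. Given
a function on these curves, extend it to $\mathbb R^3$ using the nearest point
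projection and a fixed symmetric cutoff. Expand the extension in products of Chebyshev
polynomials on a large cube centred at $0$, and keep the terms of degree at most
$n/(g+3)$ in each variable. If the function is even, the result is even in the last
variable, so its restriction to the curves belongs to $\cP_n$.

Apply this linear procedure to $\kappa(s)e^{i\lambda s}$, where $\kappa$ is a fixed
smooth function with small support and $|\lambda|\le2\delta n$. The discarded
coefficients are oscillatory integrals over a torus. For small $\delta$ the gradient of
the phase is comparable to the size of the index. Integration by parts shows that the
error is $O(n^{-\infty})$ in $C^\infty$, and the same is true of its derivatives in
$\lambda$.

Now use a partition of unity and the Fourier representations of $e^{-\hat u_r}$ and
$\Pi(e^{-v})$. Up to $O(n^{-\infty})$, they express $e^{-S_n}\Pi(e^{-v})$ as a
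superposition of such functions and of their $\lambda$-derivatives of bounded order,
with total mass at most a power of $n$. This gives the required approximation. The last
two assertions of the lemma are clear from the construction.
\end{proof}

Our comparison symbol is
\[
w_n=w_0e^{W_n},\qquad W_n=S_n+V_n .
\]
Let $\om$, $\chi$, $K$ be the corresponding objects of Lemma \ref{kernel}. With $\cH$
now the Hilbert transform on $\mathbb R$, define $\chi_r$ by $\chi_r(0)=0$ and
$\chi_r'=1+\frac12\cH\hat u_r'$. Since $\hat u_r=u_r-h_r$,
\begin{equation}\label{chir}
\chi_r'(\xi)=1-i\beta_r/\xi+O(\xi^{-2}),\qquad|\xi|\to\infty .
\end{equation}
The functions $S_n$ converge in $L^1$, and in $C^\infty$ away from the $z_r$. By
(\ref{DN}), $\widetilde S_n$ is therefore bounded in $C^\infty$ away from the $z_r$,
while near $z_r$
\begin{equation}\label{St}
n(s-s_r)+\widetilde S_n(s)-\widetilde S_n(s_r)=\chi_r(n(s-s_r))+O(s-s_r),
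\end{equation}
with a remainder bounded in $C^\infty$. Together with (\ref{chir}) this gives, near
$z_r$,
\begin{equation}\label{St2}
i\widetilde S_n(s)=\beta_r\ln\big(|s-s_r|+1/n\big)+O(1).
\end{equation}

We call $r$ {\it critical} if $\Re\beta_r=\ep_r/2$ with $\ep_r=\pm1$, and we then put
\[
\lambda_{r,n}=n^{-1/2}e^{-i\ep_r\chi(s_r)} .
\]

\begin{lemma}\label{ratio}
Let $n\to\infty$ along a sequence on which $\om$ converges modulo $2$ to a point where
$\theta\ne0$, and $\lambda_{r,n}\to\lambda_r\in\mathbb C$ for every critical $r$. Then
\[
e^{n\av{V_n-V}}\frac{D_n(f)}{D_n(w_n)}\to F,
\]
where $F$ is a polynomial in the $\lambda_r^2$ of degree at most one in each of them.
Its coefficients depend on $V$ and on the sequence only through $\lim\om$. Its constant
term is $\prod_rd_r$, where $d_r$ depends only on $\eta_r,\al_r,\beta_r,\hat u_r$ and
is continuous in $\al_r,\beta_r$.
\end{lemma}

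\begin{proof}
We use the variable $\xi=ns$, placing the arcs on a line at distance $n$ from one
another, and the kernel $\hat K=K/n$. Let $\rho$ be $1$ plus the distance from $\xi$ to
the nearest $z_r$. Let $\tau$ be the minimum of $1$ and the distance to the nearest
$b_k$. The same quantities for $\xi'$ are denoted by $\rho'$, $\tau'$.

By (\ref{V3}) and (\ref{St2}), for $s,s'$ close to the same point of $E$,
\[
e^{|\Im(\chi(s)-\chi(s'))|}\le C(1+|\xi-\xi'|)^{1/8}(\rho/\rho'+\rho'/\rho)^{1/2},
\]
and $e^{|\Im\chi|}\le C\rho^{1/16}$ near the endpoints. Moreover, everywhere
\[
e^{|\Im\chi|}\le Cn^{1/2}\rho^{-3/8}.
\]
Indeed, near a noncritical point the left side is at most
$n^{o(1)}(n/\rho)^{|\Re\beta_r|}$. Near a critical point we have
$|e^{i\ep_r\chi}|\le n^{o(1)}$ and
$|e^{-i\ep_r\chi}|\le C|\lambda_{r,n}|n^{1/2}\rho^{-1/2+1/8}$.

Insert these bounds in (\ref{K}), noting that $1+|\xi-\xi'|\ge\rho/2$ if
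$\rho\ge2\rho'$. Since $\chi^{(j)}=O(n^j)$, the resulting estimate also holds for the
derivatives of $\hat K$ in $\xi,\xi'$. As $\hat K$ vanishes at the $b_k$, we obtain
\begin{equation}\label{Kb}
|\hat K(\xi,\xi')|\le C\tau\tau'\big[(1+|\xi-\xi'|)^{-7/8}+(\rho\rho')^{-3/8}\big].
\end{equation}
Likewise $\hat K(\xi,\xi)=\chi'(s)/(\pi n)+O(\rho^{-3/4})$. By (\ref{V2}), (\ref{chir})
and (\ref{St}), the function $\hat K(\xi,\xi)-1/\pi$ is thus bounded in $L^2(d\xi)$.

By Lemma \ref{kernel} the ratio equals $\det(I+\hat Km)$, where
\[
m=f/w_n-1=m_1+m_2,\qquad m_1=e^h-1,\qquad m_2=e^h(e^{V-V_n}-1).
\]
Let $\cA_1,\cA_2$ be the operators $\hat Km_1,\hat Km_2$ conjugated by the weight
$\rho^{-1/4}(1+|e^h|)^{1/2}$, the weight standing on the left. Then
\begin{equation}\label{det2}
\det(I+\hat Km)=\exp\Big\{\int\hat K(\xi,\xi)m\,d\xi\Big\}\,{\det}_2(I+\cA_1+\cA_2),
\end{equation}
and ${\det}_2$ is continuous in the Hilbert-Schmidt norm.

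Put $J=\tau^2(1+|e^h|)$. This function is bounded outside unit neighbourhoods of the
$z_r$. At distance $t\le1$ from $z_r$ it is $O(1+t^{2\Re\al_r})$ if $\eta_r=0$, and
$O(1+t^{4\Re\al_r+1})$ otherwise. So it is bounded there in $L^p$ for some $p>1$. From
(\ref{Kb}) and $\rho'/\rho\le1+|\xi-\xi'|$ we get
\begin{equation}\label{HS}
|\cA_j(\xi,\xi')|^2\le CJ(\xi)\big[(1+|\xi-\xi'|)^{-5/4}+\rho^{-5/4}\big]
\frac{\tau'^2|m_j(\xi')|^2}{1+|e^{h(\xi')}|}.
\end{equation}

Expanding the exponential and using (\ref{V1}), we see that $e^{V-V_n}-1\to0$ in
$L^p(d\xi)$ for all $2\le p<\infty$, and that $e^{V-V_n}-1-(V-V_n)\to0$ in
$L^1(d\xi)$. Hence, by (\ref{HS}) and H\"older's inequality,
\[
\|\cA_2\|_{HS}^2\le C\int J|e^{V-V_n}-1|^2d\xi\to0 .
\]
The function $\hat K(\xi,\xi)e^h-1/\pi$ is a sum of a function bounded in $L^2$ and one
bounded in $L^p$ for some $p\in(1,2]$. It follows that
\[
\int\hat K(\xi,\xi)m_2\,d\xi=\frac1\pi\int(V-V_n)d\xi+o(1)=n\av{V-V_n}+o(1).
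\]

It remains to consider $m_1$. Divide $E$ into cells according to the nearest $z_r$, and
use $\xi=n(s-s_r)$ in the cell of $z_r$. Each cell expands to a line or a half-line. By
(\ref{V2}) and (\ref{St}), $\chi(s)-\chi(s_r)\to\chi_r(\xi)$ locally in $C^1$. The
numbers $n^{-1/2}e^{\pm i\chi(s_r)}$, other than the $\lambda_{r,n}$, tend to $0$. So
by (\ref{K}) the $(r,r')$ block of $\hat K$ converges pointwise to
\begin{gather}
\delta_{rr'}K_r(\xi,\xi')
+\lambda_r\lambda_{r'}M_{rr'}e^{-i\ep_r\chi_r(\xi)}e^{-i\ep_{r'}\chi_{r'}(\xi')},\label{lim}\\
K_r(\xi,\xi')=\frac{\sin(\chi_r(\xi)-\chi_r(\xi'))}{\pi(\xi-\xi')}
+\eta_r\frac{\sin(\chi_r(\xi)+\chi_r(\xi'))}{\pi(\xi+\xi')}.\nonumber
\end{gather}
The second term of (\ref{lim}) is present only if $r$ and $r'$ are both critical, and
the constants $M_{rr'}$ are determined by $\lim\om$.

Since $h_r$ decreases rapidly, the right side of (\ref{HS}) for $j=1$ is at most
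$CJ(\xi)J(\xi')(\rho\rho')^{-5/4}$. By dominated convergence, $\cA_1$ converges in the
Hilbert-Schmidt norm, and $\int\hat K(\xi,\xi)m_1d\xi$ converges as well.

Let $\cA^{(r)}$ be the operator $K_r(e^{h_r}-1)$ conjugated by the limiting weight, and
set
\[
d_r=\exp\Big\{\int K_r(\xi,\xi)(e^{h_r}-1)d\xi\Big\}\,{\det}_2(I+\cA^{(r)}).
\]
The same majorants hold for $K_r$ locally uniformly in $\Re\al_r>-1/2$,
$|\Re\beta_r|\le1/2$, so $d_r$ is continuous. If all $d_r\ne0$, the finite rank
perturbation in (\ref{lim}) multiplies $\prod d_r$ by a determinant of the form
\[
\det(\delta_{rr'}+\lambda_rM_{rr'}\lambda_{r'}t_{r'})
=\det(\delta_{rr'}+M_{rr'}t_{r'}\lambda_{r'}^2),
\]
where $t_r$ is a matrix element of $(I+\cA^{(r)})^{-1}$. This is a polynomial of the
required kind. If some $d_r=0$, replace $K_r$ by $cK_r$ and let $c\to1$.
\end{proof}

\section{Asymptotics for Toeplitz determinants}
We first evaluate $D_n(w_n)=Z_n(S_n+V_n)$. Write $\doteq$ for equality up to $o(1)$ and
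a sum over $r$ of constants which, like $d_r$, depend only on
$\eta_r,\al_r,\beta_r,\hat u_r$ and are continuous in the parameters.

In the variable $\xi=n(s-s_r)$ the functions $h$ and $B-B_n$ have fixed, rapidly
decreasing profiles. By (\ref{DN}), $\sigma_{S_n}/n$ and $\sigma_{B_n}/n$ also have
fixed profiles, up to $O(1/n)$. Therefore
\[
n\av h\doteq Q(S_n,h)\doteq Q(B_n,h)\doteq Q(S_n,B-B_n)\doteq Q(B_n,B-B_n)\doteq0 .
\]
Since $\sum\tilde\al_r=A$, we have $\av S=2A\ln\ga+\av B$. Using (\ref{green}) we find
\begin{align*}
Q(S_n)&\doteq Q(S_n,S)\doteq\sum_r\tilde\al_r\big(\av S-S_n(z_r)\big)+Q(S_n,B),\\
Q(S_n,B)&\doteq Q(B_n,S_n)\doteq Q(B_n,S)
\doteq\sum_r\tilde\al_r\big(\av B-B_n(z_r)\big)+Q(B_n).
\end{align*}
As $z\to z_r$, we have $|z-z_r|\sim2|\xi|/n_r$ at an interior point and
$|z-z_r|\sim\xi^2/(4n_r)$ at an endpoint. Hence
\[
S_n(z_r)\doteq B_n(z_r)+2\sum_{r'\ne r}\tilde\al_{r'}\ln|z_r-z_{r'}|-2\tilde\al_r\ln n_r .
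\]
Recalling that $L(U)=\frac14\sum\eta_rU(z_r)$, we obtain
\begin{multline*}
\tfrac12Q(S_n)+L(S_n)\doteq A^2\ln\ga+A\av B-\sum_r\al_r\av B_{r,n}+\tfrac12Q(B_n)\\
+\sum_r\Big(\al_r^2-\frac{\eta_r^2}{16}\Big)\ln n_r
-\sum_{r\ne r'}\Big(\al_r\al_{r'}-\frac{\eta_r\eta_{r'}}{16}\Big)\ln|z_r-z_{r'}| .
\end{multline*}

Next, $\|\sigma_{V_n}\|_\infty=o(n)$ and $\|\sigma_{B_n}\|_2=O(\sqrt n)$. So (\ref{V1})
and (\ref{V2}) give
\begin{equation}\label{cross}
Q(V_n,h)=o(1),\qquad Q(V_n,B)=Q(V,B_n)+o(1),\qquad V_n(z_r)=\av V_{r,n}+o(1).
\end{equation}
Using (\ref{green}) once more,
\[
Q(V_n,S_n)+L(V_n)=A\av V-\sum_r\al_r\av V_{r,n}+Q(V,B_n)+o(1).
\]
Finally, $Q(V_n)=Q(V)+o(1)$, and the vector $\om$ of $W_n$ differs by $o(1)$ from the
one in (\ref{as1}).

Combining these formulas with Lemmas \ref{exact} and \ref{ratio}, we conclude that
under the hypotheses of Lemma \ref{ratio}
\begin{equation}\label{poly}
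\frac{D_n(f)}{T_n(Y)}\to F_Y,\qquad
F_Y\big|_{\lambda=0}=\theta(\lim\om)\prod_r\frac{C_r}{c_r}.
\end{equation}
Here $F_Y$ is a polynomial of the kind described in that lemma, and the constants $C_r$
have the properties stated there for $d_r$. In particular, they do not depend on $E$.

To find the $C_r$, take $\delta$ small enough both for $E$ and for the interval
$[-1,1]$. We quote two special cases of \cite[Theorem 1.20 and Remark 1.21]{dik}. Let
$c(\al)$ and $c(\al,\beta)$ denote the endpoint and interior constants $c_r$ of the
introduction. On $[-1,1]$, in the normalization (\ref{heine}), for
$\Re\al,\Re\al'>-1/2$ and $|\Re\beta|<1/2$,
\begin{align}
D_n\big((1+x)^{2\al}(1-x)^{2\al'}\big)&\sim c(\al)c(\al')\,
2^{-n^2-2n(\al+\al')-2(\al+\al')^2}n^{2\al^2+2\al'^2-1/4},\label{m1}\\
D_n\big(|x|^{2\al}e^{-i\pi\beta\sgn x}\big)&\sim
c(\al,\beta)\,4^{-n\al-\beta^2}n^{\al^2-\beta^2}D_n(1).\label{m2}
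\end{align}
For this interval $\ga=1/2$, $n_r=n^2/2$ at $\pm1$, and $n_r=2n$ at $0$. For
$B=-i\pi\beta\sgn x$ and $t=e^{3/2}/(4n)$, the Fourier series gives
\[
\tfrac12Q(B_n)=-2\beta^2\sum_{k\ge1\text{ odd}}\frac1k\Big(\frac{\sin kt}{kt}\Big)^2
=\beta^2\big(\ln t-\tfrac32\big)+o(1)=-\beta^2\ln(4n)+o(1).
\]
Thus the right sides of (\ref{m1}) and (\ref{m2}) are asymptotic to the corresponding
$T_n(Y)$.

Comparing (\ref{m1}) with (\ref{poly}), we see that the product of $C_r/c_r$ over the
two ends of any arc is $1$. Then (\ref{m2}) gives $C_r=c_r$ at interior points with
$|\Re\beta_r|<1/2$, and by continuity also when $|\Re\beta_r|=1/2$. Hence the constant
term of $F_Y$ is $\theta(\lim\om)$.

We can now prove Theorem \ref{main}. It suffices to show that every sequence of $n$'s,
with $V$ convergent in $H^{1/2}$, has a subsequence on which (\ref{as}) holds.

For a critical point $z_r\in E_k$ let $j_r$ be the indicator of $[a_k,z_r]$, and let
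$j_{r,n}$ be its interpolation across $I_{r,n}$. Subtracting $2\pi ij_r$ from $Y$
lowers $\beta_r$ by $1$. Choose an admissible $Y^+$ with $\Re\beta_r=1/2$ at all
critical points. For each vector of signs $\ep=(\ep_r)$ put
\[
Y^\ep=Y^+-2\pi i\sum_{\ep_r=-1}j_r ,
\]
and let $\om^\ep$ be the corresponding vector in (\ref{as1}). The main sum in
(\ref{as}) is then $\sum_\ep T_n(Y^\ep)\theta(\om^\ep)$. By (\ref{DN}),
\begin{equation}\label{jj}
Q(j_{r,n},j_{r',n})=\frac{\delta_{rr'}}{2\pi^2}\ln n+O(1),\qquad
\tfrac12Q(B_n)=-\sum_r\beta_r^2\ln n+O(1).
\end{equation}

Put $x_{r,n}=\exp\{-2\pi iQ(V,j_{r,n})\}$. As in (\ref{cross}), we have
$\widetilde V_n(s_r)=\pi Q(V,j_{r,n})+o(1)$. Also $\Re(\beta-1)^2=\Re\beta^2$ when
$\Re\beta=1/2$. So (\ref{T}), (\ref{St2}) and (\ref{jj}) yield
\begin{equation}\label{x}
\frac{T_n(Y^\ep)}{T_n(Y^+)}=p_n^\ep\prod_{\ep_r=-1}x_{r,n},\qquad
\lambda_{r,n}(Y^\ep)^2=q_{r,n}^\ep\,x_{r,n}^{\ep_r}\,(1+o(1)),
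\end{equation}
where $p_n^\ep$ and $q^\ep_{r,n}$ do not depend on $V$ and stay away from $0$ and
$\infty$. Pass to a subsequence on which these numbers converge, the $\om^\ep$ converge
modulo $2$, and $x_{r,n}\to x_r\in\mathbb C\cup\{\infty\}$.

Suppose first that $\theta(\lim\om^\ep)\ne0$ for all $\ep$. If $x_r$ is $0$ or
$\infty$, fix the sign $\ep_r$ so that $x_{r,n}^{\ep_r}\to0$. By (\ref{x}), the terms
with the opposite sign are absorbed in the error in (\ref{as}). Let $\mathcal C$ be the
set of the remaining critical indices. From now on $\ep$ varies only on $\mathcal C$,
and $\ep^0$ denotes the choice equal to $+1$ there.

For each such $\ep$, (\ref{poly}) applies to $Y^\ep$. Thus $D_n(f)/T_n(Y^\ep)$ tends to
a polynomial $F_\ep$ in the variables $x_r^{\ep_r}$, $r\in\mathcal C$, of degree at
most one in each, with constant term $\theta(\lim\om^\ep)$. By (\ref{x}),
\begin{equation}\label{FF}
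F_{\ep^0}=\lim\frac{T_n(Y^\ep)}{T_n(Y^{\ep^0})}\,F_\ep
=\lim\frac{p_n^\ep}{p_n^{\ep^0}}\,
\Big(\prod_{r\in\mathcal C,\ \ep_r=-1}x_r\Big)F_\ep .
\end{equation}

This is an identity in the variables $x_r$. Indeed, we may add to $V$ the function
$\sum_{r\in\mathcal C}t_rj_{r,n}/Q(j_{r,n})$ with arbitrary $t_r\in\mathbb C$. By
(\ref{jj}) this function tends to $0$ in $H^{1/2}$, so the coefficients of the
polynomials do not change, while $x_r$ is multiplied by $e^{-2\pi it_r}$. Each
coefficient of $F_{\ep^0}$ can therefore be read off in (\ref{FF}) from the constant
term of one of the $F_\ep$. The result is
\begin{equation}\label{fin}
\frac{1}{T_n(Y^{\ep^0})}\Big(D_n(f)-\sum_\ep T_n(Y^\ep)\theta(\om^\ep)\Big)\to0,
\end{equation}
which is (\ref{as}).

If some $\theta(\lim\om^\ep)$ vanishes, replace $V$ by $V+t\sum_{k=1}^ge_k1_k$,
$t\in\mathbb C$. The matrix $(Q(1_j,1_k))_{j,k=1}^g$ is nondegenerate. So for generic
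constants $e_k$ none of the limiting theta values vanishes identically in $t$, and none
vanishes on a suitable circle $|t|=t_0$. Since $V$ was allowed to vary with $n$,
(\ref{fin}) holds uniformly on this circle. Its left side is entire in $t$, and the
maximum principle gives (\ref{fin}) at $t=0$. This completes the proof of Theorem
\ref{main}.

\section{Symbols with $\ln f\notin H^{1/2}$}
Here we prove Theorem \ref{conv}. Fix a smooth real function $W$ and construct $w_n$ as
in Section 3 for the symbol $e^W$. The points $z_r$ are now the endpoints,
$u_r=\eta_r\ln|\xi|$, and $\ln w_n=W-h+O(n^{-\infty})$. Below, $C$ and $c$ denote
constants independent of $W$, and estimates hold for $n$ large depending on $W$. The
computation in Section 4 gives
\begin{equation}\label{low}
\ln D_n(w_n)\ge n^2\ln\ga-\frac{g+1}4\ln n+n\av W+\frac12Q(W)-C .
\end{equation}
Let $\mathbb E$ denote expectation with respect to the normalized integrand of
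(\ref{heine}) for $w_n$. This point process has density $K(s,s)\le Cn$ and two-point
function at most $Cn^2$. Before applying Jensen's inequality, we move the points so as
to flatten their density near the endpoints.

Measure $s$ and $\xi=ns$ from the endpoint $z_r$ into the arc, and put
\[
G_r(\xi)=\int_0^\xi\big(\pi K_r(t,t)-1\big)dt
=\chi_r(\xi)-\xi+\eta_r\int_0^\xi\frac{\sin2\chi_r(t)}{2t}\,dt .
\]
Since $\cH\ln|\xi|=-\frac\pi2\sgn\xi$, we have $\chi_r(\xi)-\xi=-\pi\eta_r/4+O(1/\xi)$.
The function
\[
e^{2i\chi_r}=e^{2i\xi}e^{-\hat u_r}e^{\hat u_r+i\cH\hat u_r}
\]
is bounded on $\mathbb R$ and equals $1$ at $0$. It continues analytically to the upper
half-plane and decays there, because $e^{-\hat u_r}$ has exponential type at most
$\delta<2$. Contour integration gives $\int_0^\infty t^{-1}\sin2\chi_r\,dt=\pi/2$.
Estimating the tail of this integral by parts, we conclude that $G_r$ and $G_r'$ are
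$O(1/(1+\xi))$.

As $\delta\to0$, the derivatives of $\chi_r-\xi$ tend to $0$ uniformly. So for small
$\delta$, comparison with $1\pm\sin(2\xi)/(2\xi)$ shows that $K_r(\xi,\xi)\ge c\tau^2$.

Define $\Psi(s)=s+\kappa_r(s)G_r(ns)/n$ near each endpoint and $\Psi(s)=s$ elsewhere.
This is a homeomorphism of $E$ with $\Psi'\ge c\tau^2$. Write
\[
K(s,s)=\frac n\pi\Psi'(s)+r_n(s).
\]
By (\ref{K}) and (\ref{St}), $r_n$ and its $\xi$-derivatives are bounded by constants
depending on $W$. Since $r_n$ vanishes to second order at the $b_k$, the quotient
$r_n/\Psi'$ is bounded too.

The oscillating terms of $r_n$ tend weakly to $0$. The terms $M_{+-}$ and $M_{-+}$ are
bounded independently of $W$, because $\om$ is real. So every weak limit point of $r_n$
is within $C$ of $\sigma_W$ in the supremum norm. The same holds for the bounded
functions $(r_n/\Psi')\circ\Psi^{-1}$, since $\Psi$ tends uniformly to the identity.
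For real $U\in L^1$ we thus have
\begin{equation}\label{mean}
\mathbb E\sum_iU(\Psi(s_i))\ge n\av U+Q(W,U)-C\|U\|_1-o(1).
\end{equation}

It remains to bound the cost of this change of variables. Pass to the real variable $x$
of Section 2, in which the weight is $w=w_n\varpi^{-n}$, and write $\Psi$ as
$x\mapsto x+\psi(x)$. The distance $d$ from $x$ to the nearest endpoint is comparable
to $s^2$. Hence $|\psi|\le C\min(n^{-2},d)$ and $|\psi'|\le C/\rho$, so
\[
\Delta(x,x')=\frac{\psi(x)-\psi(x')}{x-x'}\quad\text{satisfies}\quad
|\Delta|\le\frac C{(\rho+\rho')(1+|\xi-\xi'|)} .
\]
With $\Delta(x,x)=\psi'(x)$, it follows that
$\mathbb E\sum_{i,j}\Delta(x_i,x_j)^2\le C$. Integration by parts in (\ref{heine})
gives
\[
\mathbb E\sum_{i,j}\Delta(x_i,x_j)=-\mathbb E\sum_i\psi(x_i)(\ln w)'(x_i)\ge-C ,
\]
because the terms $h$ and $n\ln\varpi$ in $\ln w$ contribute $O(1)$, and $W$
contributes $o(1)$.

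We have $1+\Delta\ge c$, and hence $\ln(1+\Delta)\ge\Delta-C\Delta^2$, unless both
points satisfy $\xi,\xi'\le1$ at the same $b_k$. In that case
$1+\Delta\ge c\max(\xi,\xi')^4$, and the logarithm of this bound is integrable.
Therefore
\[
\mathbb E\sum_{i,j}\ln(1+\Delta(x_i,x_j))\ge-C .
\]

Now substitute $x_i\mapsto x_i+\psi(x_i)$ in the integral for $D_n(f)$. The Vandermonde
factor and the Jacobian produce $\prod_{i,j}(1+\Delta(x_i,x_j))$, and
$\prod\varpi(x_i)^{-n}$ changes by a bounded factor. We also have
$\mathbb E\sum_i|\ln w_n(s_i)-W(\Psi(s_i))|\le C$. So Jensen's inequality gives
\[
\ln\frac{D_n(f)}{D_n(w_n)}\ge\mathbb E\sum_i(V-W)(\Psi(s_i))-C .
\]
Together with (\ref{low}) and (\ref{mean}) this yields
\[
\liminf_{n\to\infty}\ln\Big(\ga^{-n^2}n^{(g+1)/4}e^{-n\av V}D_n(f)\Big)
\ge Q(W,V)-\tfrac12Q(W)-C\|V-W\|_1-C
\]
for every smooth real $W$. If the left side is not $+\infty$, then $Q(W,V)$ is bounded
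over the smooth real $W$ in the unit ball of $H^{1/2}$. By (\ref{DN}) this means that
$V\in H^{1/2}(E)$, and Theorem \ref{conv} is proved.

\end{document}
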